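\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathcal V}
\newcommand{\bB}{\mathbf B}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\T}{\mathsf T}
\newcommand{\Tc}{\mathcal T}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title[Transport exponents for Carnot path spaces]{Optimal Transport Exponents and Rigidity for Path Spaces over Carnot Groups}
\author{Claude}
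\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brownian motion on a Carnot group satisfies Talagrand's transport inequality at each fixed time. We show that on path space, with the uniform Carnot--Carath\'eodory distance, the inequality fails by a power whenever the group is non-abelian. On free nilpotent groups of step at least three we find the optimal replacement: the quadratic Wasserstein distance is controlled by the fourth root of a small relative entropy, and by no higher power. On every non-abelian Carnot group we find the optimal power for the $p$-Wasserstein distance with $p$ near one. The underlying phenomenon is pathwise. On a set of full measure, time averages of the path are H\"older continuous with an exponent \emph{greater than one}. The same mechanism rules out a Koml\'os--Major--Tusn\'ady theorem on these groups: a random walk with a skewed step distribution almost surely separates from any Brownian motion at a polynomial rate. We also answer a question of Friz, Kremp, Laschos, Liero and Robinson on the convergence of discretised transport costs.
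\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For probability measures $\mu,\nu$ on a Polish space, a cost $c$ and $p\ge1$, put
\[
\T_{c,p}(\mu,\nu)=\inf\bigl(\E\,c(X,Y)^p\bigr)^{1/p},
\]
where the infimum runs over all couplings $(X,Y)$ of $\mu$ and $\nu$. Let $H(\nu\|\mu)$ be the relative entropy. The measure $\mu$ satisfies the $\Tc_p$ inequality for $c$ if
\[
\T_{c,p}(\mu,\nu)\le C\sqrt{H(\nu\|\mu)}\qquad\text{for all }\nu .
\]
Talagrand \cite{Ta96} proved $\Tc_2$ for Gaussian measures. Wiener measure satisfies it for the Cameron--Martin distance \cite{FU04}, and therefore for the uniform distance. The uniform version contains the inequality for every time marginal, and it remains true for Brownian motion on a Riemannian manifold with Ricci curvature bounded below \cite{Wa04,FWW08}.

Now let $\bB$ be Brownian motion on a Carnot group $\G$, and let $\bmu$ be its law on $C_0([0,1],\G)$. When $\G$ is a free nilpotent group, $\bB$ is the Brownian rough path and $\bmu$ is the enhanced Wiener measure. Friz, Kremp, Laschos, Liero and Robinson \cite{FKLLR26} asked how much of the Gaussian theory survives in this setting. In step two they proved $\Tc_2$ for a cost $C_{\mathcal H}$ that is finite only between Cameron--Martin shifts; see also Riedel \cite{Ri17}. They observed that this cost does not control the Carnot--Carath\'eodory distance $\dcc$ between endpoints, so that their inequality cannot be projected onto $\G$. They obtained $\Tc_2$ for the law of $\bB_1$ on H-type groups from the gradient estimate of Li and Eldredge \cite{Li06,El10}. Baudoin and Yang \cite{BY26} have since proved that estimate on all Carnot groups, which settles the problem at a fixed time.

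This paper treats the inequality for the metric of the path space itself,
\[
d_\infty(\omega,\bar\omega)=\sup_{t\in[0,1]}\dcc(\omega_t,\bar\omega_t).
\]
For $p\in[1,2]$ and a cost $c$, define the \emph{transport exponent}
\[
\gamma_p(c)=\sup\bigl\{\gamma:\ \exists C\ \text{such that}\ \T_{c,p}(\bmu,\bnu)\le C H(\bnu\|\bmu)^\gamma\ \text{whenever}\ H(\bnu\|\bmu)\le1\bigr\}.
\]
In the abelian case $\gamma_p(d_\infty)=1/2$. For any $\G$, Gaussian tails give $\Tc_1$ and $\gamma_p(d_\infty)\ge1/(2p)$ \cite{DGW04,BV05}. The coupling behind this last bound leaves the common mass of $\bmu$ and $\bnu$ in place and moves the rest arbitrarily. We show that in many cases no coupling achieves a better power.

Let $\V^\circ$ be the orthogonal complement, in the first layer of $\G$, of the central horizontal vectors, and let $\pi\colon\G\to\V^\circ$ be the projection. For Heisenberg groups and non-abelian free groups, $\V^\circ$ is the whole first layer. Write $d_{L^p}(\omega,\bar\omega)$ for the $L^p[0,1]$ norm of $t\mapsto\dcc(\omega_t,\bar\omega_t)$. In the following four statements, $\G$ is non-abelian.

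\begin{theorem}[{\em Transport exponents}, cf.\ Theorems \ref{thm:exponent} and \ref{thm:free}]\label{thm:A}~
\begin{enumerate}[label=(\roman*)]
\item $\gamma_p(d_\infty)<1/2$ for every $p\in(1,2]$. Hence $\bmu$ satisfies $\Tc_p$ for $d_\infty$ if and only if $p=1$.
\item There is $p_0>1$ such that $\gamma_p(d_\infty)=1/(2p)$ for $1\le p\le p_0$.
\item If $\G$ is free of step at least three, then $\gamma_p(d_\infty)=1/(2p)$ for all $p\in[1,2]$. In particular, $\gamma_2(d_\infty)=1/4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\em Rigidity}, cf.\ Theorem \ref{thm:rigid}]\label{thm:B}
For each $p>1$ there are $\theta>0$ and a function $K$ on path space, with finite moments of all orders under $\bmu$, such that for all paths $\omega,\bar\omega$,
\[
\sup_{t\le1}\Bigl|\int_0^t(\pi\bar\omega_s-\pi\omega_s)\,ds\Bigr|\le\bigl(K(\omega)+K(\bar\omega)\bigr)\,d_{L^p}(\omega,\bar\omega)^{1+\theta}.
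\]
\end{theorem}

\begin{theorem}[{\em Strong approximation}, cf.\ Theorem \ref{thm:kmt}]\label{thm:C}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ centred horizontal vectors with identity covariance and an exponential moment. Suppose that $\E\langle v,\xi_1\rangle^3\ne0$ for some $v\in\V^\circ$, and put $S_k=\exp(\xi_1)\cdots\exp(\xi_k)$. There is $a>0$ such that, for every Brownian motion $\bB$ on the same probability space, almost surely
\[
\max_{k\le N}\dcc(S_k,\bB_k)\ge N^a\qquad\text{for all large }N.
\]
\end{theorem}

\begin{theorem}[{\em Discretised costs}, cf.\ Proposition \ref{prop:disc}]\label{thm:D}
In step two, the transport costs $\T_{C_n,2}(\bmu,\bnu)$ of \cite{FKLLR26} need not converge to $\T_{C_{\mathcal H},2}(\bmu,\bnu)$, even for a fixed $\bnu$ of finite entropy.
\end{theorem}

For the stronger H\"older rough path distance, the exponent is $1/(2p)$ on every non-abelian Carnot group (Proposition \ref{prop:holder}). The Poincar\'e inequality on path space also fails, at a polynomial rate in the number of observation times (Corollary \ref{cor:poincare}). The path space inequalities of \cite{BF15,CGT21} do not conflict with this, since their gradients involve vertical derivatives.

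Theorem \ref{thm:B} has no Euclidean counterpart, as small translations show. Theorem \ref{thm:C} should be compared with the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT76} and its multidimensional versions \cite{Ei89,Za98}. By those results, the horizontal part of the same walk can be kept within $O(\log N)$ of a Brownian motion.

The idea of the proof is as follows. Suppose that a path is displaced by a constant horizontal vector $u$, with no vertical error. Then the area of an increment with horizontal part $x$ changes by $[x,u]$. For a Brownian path, area and horizontal increment are uncorrelated, so a statistic measuring their correlation detects $u$. We add such a statistic to the time average of the path. It hardly changes the value of the average, but it cancels most of its derivative. We arrange this correction as a map from fine paths to coarse paths \emph{in the same group}. The map can then be iterated, and a constant gain per scale becomes a power.

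The closest earlier obstruction is due to Bonnefont and Juillet \cite{BJ20}. They showed that co-adapted Heisenberg Brownian motions with horizontally separated starting points cannot stay at bounded distance in $L^2$. Their proof applies It\^o calculus to the pair, which is not possible for a general transport plan. The difference between left and right gradients that we exploit is the one behind the non-Euclidean constant in the Driver--Melcher inequality \cite{DM05}. Adding local correctors to a linear observable is an idea from Varadhan's non-gradient method \cite{Va93}, and the accumulation of correctors over many scales is in the spirit of \cite{AV25}. The proof of Theorem \ref{thm:A}(iii) is separate and rests on the Euler estimates of rough path theory \cite{FV10}.

Section \ref{sec:setting} fixes the setting. Section \ref{sec:coarse} constructs the coarse-graining map. Section \ref{sec:rigid} proves rigidity and the first two parts of Theorem \ref{thm:A}, and Section \ref{sec:free} proves the third. Sections \ref{sec:kmt} and \ref{sec:disc} treat random walks and discretised costs. Section \ref{sec:outlook} records what is left open.

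\section{Setting}\label{sec:setting}

\subsection{Carnot groups}
Let $\G$ be a non-abelian Carnot group with layers $\V_1,\dots,\V_N$, identity $e$ and dilations $\delta_\lambda$. Fix an inner product on $\V_1$ and an orthonormal basis $(V_i)$, regarded as left-invariant vector fields. Put $\|g\|=\dcc(e,g)$. Brownian motion solves $d\bB=\sum_iV_i(\bB)\circ dB^i$ with $\bB_0=e$.

Let $\mathfrak z=\{u\in\V_1:[u,\V_1]=0\}$, so that $\V^\circ=\V_1\cap\mathfrak z^\perp\ne\{0\}$. The quotient of $\G$ by the ideal $\mathfrak z\oplus\V_3\oplus\dots\oplus\V_N$ is a step-two Carnot group $G$. In exponential coordinates, $G=\V^\circ\oplus\V_2$ and
\[
(x,z)(x',z')=\bigl(x+x',\,z+z'+\tfrac12[x,x']\bigr),\qquad\pi(x,z)=x .
\]
It is \emph{non-degenerate}: $[u,\cdot]\neq0$ for every non-zero $u\in\V^\circ$. The quotient map is $1$-Lipschitz, commutes with $\pi$, and sends Brownian motion to Brownian motion. Except in Section \ref{sec:free}, we therefore prove all lower bounds on distances in $G$. We identify $\V^\circ$ with $\R^d$ and fix an inner product on $\V_2$. Then
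\begin{equation}\label{eq:gauge}
|x|\le\|(x,z)\|,\qquad|z|\le C\|(x,z)\|^2,\qquad\|(x,z)\|\le C(|x|+|z|^{1/2}).
\end{equation}

For smooth $f$ on $G$, define the left- and right-invariant horizontal derivatives by
\[
\nabla f(g)u=\partial_t|_{t=0}f\bigl(g\,(tu,0)\bigr),\qquad\hat\nabla f(g)u=\partial_t|_{t=0}f\bigl((tu,0)\,g\bigr).
\]
The group law gives
\begin{equation}\label{eq:leftright}
(\nabla f-\hat\nabla f)(x,z)\,u=\partial_zf(x,z)\,[x,u].
\end{equation}
If $f\in C_c^\infty(G)$, both derivatives are bounded. Integrating along geodesics, we get
\begin{equation}\label{eq:twosided}
|f(g_1^{-1}gg_2)-f(g)|\le C_f\bigl(\|g_1\|+\|g_2\|\bigr),\qquad g,g_1,g_2\in G.
\end{equation}

\subsection{Preliminaries on transport inequalities}\label{sec:prelim}
Let $c$ be a measurable distance. Bolley and Villani \cite[Section 2]{BV05} proved that if $\int e^{a\,c(x_0,x)^2}d\mu(x)<\infty$ for some $a>0$, then $\mu$ satisfies $\Tc_1$ (see also \cite{DGW04}), and
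\[
\T_{c,p}(\mu,\nu)\le C\bigl(H(\nu\|\mu)^{1/p}+H(\nu\|\mu)^{1/(2p)}\bigr),\qquad1\le p\le2 .
\]
Write $\omega_{s,t}=\omega_s^{-1}\omega_t$. For $\beta\in(0,1/2)$, the homogeneous H\"older distance is
\[
d_\beta(\omega,\bar\omega)=\sup_{s<t}\frac{\dcc(\omega_{s,t},\bar\omega_{s,t})}{(t-s)^\beta}.
\]
It dominates $d_\infty$ on paths started at $e$. The norm $\|\bB\|_\beta=d_\beta(e,\bB)$ has Gaussian tails \cite[Chapters 9 and 13]{FV10}. Hence $\gamma_p(d_\infty)$ and $\gamma_p(d_\beta)$ are at least $1/(2p)$, and only upper bounds on the exponents remain to be proved.

Fix a unit vector $v\in\V^\circ$. Let $\bnu_\eps$ be the law of the process driven by $B_t+\eps tv$. By the Cameron--Martin theorem,
\begin{equation}\label{eq:shift}
\frac{d\bnu_\eps}{d\bmu}(\omega)=e^{\eps\langle v,\pi\omega_1\rangle-\eps^2/2},\qquad H(\bnu_\eps\|\bmu)=\frac{\eps^2}2 .
\end{equation}
Any coupling $(X,Y)$ of $\bmu$ and $\bnu_\eps$ has $\E(\pi Y_t-\pi X_t)=\eps tv$. In particular, $\gamma_1\le1/2$ for both distances.

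\subsection{Random walks}
A walk $S_k=g_1\cdots g_k$ on $G$ is \emph{admissible} if its steps $g_k=(\xi_k,\zeta_k)$ are i.i.d., both components are centred, $\xi_1$ has identity covariance, and $\E e^{a\|g_1\|}<\infty$ for some $a>0$. The sequence $(\bB_k)_{k\in\mathbb N}$ is an example. For an integer $\tau\ge1$ put $S^\tau_k=\delta_{\tau^{-1/2}}S_{\tau k}$.

\begin{lemma}\label{lem:walk}
For an admissible walk, $\delta_{n^{-1/2}}S_n$ converges in law to $\bB_1$, and for every $b>0$,
\[
\sup_n\E\exp\Bigl(b\,\bigl(n^{-1/2}\max_{k\le n}\|S_k\|\bigr)^{1/3}\Bigr)<\infty .
\]
Both properties hold for $S^\tau$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
The convergence is the central limit theorem of \cite{CR78}; see also \cite{BFH09}. The two components of $S_k$ are martingales, with increments $\xi_k$ and $\zeta_k+\frac12[\pi S_{k-1},\xi_k]$. For $j\ge2$ we have $\|\xi_1\|_{L^j}\le Cj$ and $\|\zeta_1\|_{L^j}\le Cj^2$. Burkholder's inequality, whose constant is $O(j)$, bounds the $L^j$ norms of the two running maxima by $Cj^2\sqrt n$ and $Cj^4n$. By \eqref{eq:gauge}, the $L^j$ norm of $n^{-1/2}\max_{k\le n}\|S_k\|$ is at most $Cj^2$. This gives the exponential bound. The last assertion follows by replacing $n$ with $\tau n$.
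\end{proof}

\section{Coarse-graining on Carnot groups -- Correctors and iteration}\label{sec:coarse}

Fix $p\in(1,\infty)$, its conjugate exponent $r=p/(p-1)$, and finitely many admissible walks. Points of $G^n$ are written $x=(x_0,\dots,x_{n-1})$, and
\[
\mathsf d(x,y)=\Bigl(\frac1n\sum_k\dcc(x_k,y_k)^p\Bigr)^{1/p}.
\]
A function on $G^n$ is \emph{invariant} if it is unchanged when all coordinates are multiplied on the left by the same element. In expectations, functions on $G^n$ are evaluated at $(S^\tau_0,\dots,S^\tau_{n-1})$. All bounds are uniform in $\tau$ and over the chosen walks. The aim of this section is the following estimate.

\begin{proposition}\label{prop:block}
There are $C>0$ and $\theta\in(0,1/r)$ with the following property. For every $\eta\in(0,1]$ there are an integer $n\le1/\eta$ and invariant Borel functions $W\colon G^n\to\R^d$ and $\Gamma\colon G^n\to[0,\infty)$ such that
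\[
|W|+\Gamma\le C\sqrt n,\qquad\E\,\Gamma\le C\eta^{1+\theta},
\]
and, for all $x,y\in G^n$,
\begin{equation}\label{eq:block}
\Bigl|\frac1n\sum_k(\pi y_k-\pi x_k)+W(y)-W(x)\Bigr|\le\Gamma(x)+C\eta^{1+\theta}\Bigl(\frac{\mathsf d(x,y)}\eta\Bigr)^p .
\end{equation}
\end{proposition}

\subsection{The construction}
We begin with the corrector. This is where non-commutativity is used.

\begin{lemma}\label{lem:phi}
There is $\phi\in C_c^\infty(G;\R^d)$ such that $\E[\nabla\phi(\bB_1)-\hat\nabla\phi(\bB_1)]=-\Id$.
\end{lemma}

\begin{proof}
Let $\ad_xu=[x,u]$ and $\phi_0(x,z)=\ad_x^\top z$. By \eqref{eq:leftright}, $\nabla\phi_0-\hat\nabla\phi_0=\ad_x^\top\ad_x$. The mean of this matrix at $\bB_1$ is $\sum_i\ad_{V_i}^\top\ad_{V_i}$, which is positive definite by non-degeneracy. By dominated convergence, the mean stays invertible when $\phi_0$ is multiplied by a cut-off on a large scale. Multiply the result by minus the inverse of that mean.
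\end{proof}

Take integers $s\ge1$ and $q\ge4$, to be chosen later, and set
\[
\ell_i=q^i\quad(1\le i\le s),\qquad L=q^{s+1},\qquad\kappa=q^{-1/4},\qquad n=L^m .
\]
Until the choice is made, constants do not depend on $s$, $q$ or $m$. A \emph{block of level $j$} is a set $I=\{aL^j,\dots,(a+1)L^j-1\}\subset\{0,\dots,n-1\}$. Put $\sigma_I=L^{j/2}$ and
\[
o_I=o_I(x)=\sigma_I^{-1}\max_{k,k'\in I}\dcc(x_k,x_{k'}).
\]

We attach a point $x_I\in G$ to each block, starting from $x_{\{k\}}=x_k$. Let $I$ have level $j\ge1$, let $J_1,\dots,J_L$ be its consecutive sub-blocks of level $j-1$, and put $\rho_i=(\ell_iL^{j-1})^{1/2}$. Define
\begin{gather*}
g_{a,i}=\delta_{1/\rho_i}\bigl(x_{J_a}^{-1}x_{J_{a+\ell_i}}\bigr),\qquad
w_I=\frac1{sL}\sum_{i=1}^s\sum_{a=1}^{L-\ell_i}\rho_i\,\phi(g_{a,i}),\\
\bar x_I=\frac1L\sum_{a=1}^Lx_{J_a},\qquad x_I=\bar x_I\cdot(w_I,0).
\end{gather*}
The average $\bar x_I$ is taken in exponential coordinates. Left translations are affine in these coordinates. Hence $x_I$ is equivariant under left translation and $w_I$ is invariant. Note that $|w_I|\le\|\phi\|_\infty\,q^{-1/2}\sigma_I$.

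Let $F(x)=\pi x_I$ for the block $I$ of level $m$. Then $F$ is smooth and
\begin{equation}\label{eq:F}
F(x)=\frac1n\sum_k\pi x_k+W(x),\qquad|W|\le2\|\phi\|_\infty\sqrt{n/q},
\end{equation}
where the invariant function $W$ is the sum, over the levels, of the averages of the $w_I$.

\subsection{One step}
For $x,y\in G^n$ write
\[
x_I^{-1}y_I=(D_I,Z_I),\qquad e_I=|D_I|+\kappa\,\sigma_I^{-1}|Z_I| .
\]
For a block $I$ of positive level and $1\le a\le L$, define the matrix
\[
A_a=\frac1s\sum_{i=1}^s\Bigl(\mathbf 1_{a>\ell_i}\nabla\phi(g_{a-\ell_i,i})-\mathbf 1_{a\le L-\ell_i}\hat\nabla\phi(g_{a,i})\Bigr).
\]
It depends on $x$ only, and its operator norm satisfies $|A_a|\le C$.

\begin{lemma}\label{lem:step}
For every block $I$ and $k\in I$,
\begin{equation}\label{eq:location}
\dcc(x_k,x_I)\le C\sigma_I(1+o_I).
\end{equation}
If $I$ has positive level, then, with $o_I=o_I(x)$,
\begin{equation}\label{eq:step}
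e_I\le\frac1L\sum_{a=1}^L\Bigl(|\Id+A_a|+C\kappa(1+o_I)+C(1\wedge e_{J_a})\Bigr)e_{J_a}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:location} we may assume $x_k=e$. For every block $I'\subset I$, the vectors $\pi x_{I'}$ and $\pi\bar x_{I'}$ have length at most $\sigma_I(o_I+C)$, because the corrections are geometrically summable. The vertical part of $x_{I'}$ is that of $\bar x_{I'}$ plus $\frac12[\pi\bar x_{I'},w_{I'}]$. Summing over the levels bounds the vertical part of $x_I$ by $C\sigma_I^2(1+o_I)^2$. Now use \eqref{eq:gauge}.

For \eqref{eq:step}, abbreviate $D_{J_a},Z_{J_a},e_{J_a}$ to $D_a,Z_a,e_a$. Put $w=w_I(x)$, $w'=w_I(y)$ and $\bar D=L^{-1}\sum_aD_a$. The group law gives the exact identities
\begin{align}
D_I&=\bar D+w'-w,\label{eq:D}\\
Z_I&=\frac1L\sum_a\Bigl(Z_a+\tfrac12[\pi x_{J_a}-\pi\bar x_I,D_a]\Bigr)+\tfrac12[\bar D,w+w']-\tfrac12[w,w'-w].\label{eq:Z}
\end{align}
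Vertical elements are central, and all invariant derivatives of $\phi$ are bounded. So Taylor's formula gives, uniformly in $g$,
\begin{multline*}
\bigl|\phi\bigl((u,z)^{-1}g\,(u',z')\bigr)-\phi(g)+\hat\nabla\phi(g)u-\nabla\phi(g)u'\bigr|\\
\le C\bigl(|z|+|z'|+|u|\wedge|u|^2+|u'|\wedge|u'|^2\bigr).
\end{multline*}
We apply this to $y_{J_a}^{-1}y_{J_b}=(D_a,Z_a)^{-1}\,x_{J_a}^{-1}x_{J_b}\,(D_b,Z_b)$ with $b=a+\ell_i$, after dilating by $1/\rho_i$. We have $\rho_i\ge1$ and $|Z_a|/\rho_i\le e_a/(\kappa\sqrt q)=\kappa e_a$. Therefore
\[
\Bigl|w'-w-\frac1L\sum_aA_aD_a\Bigr|\le\frac CL\sum_a\bigl(\kappa+1\wedge e_a\bigr)e_a .
\]
With \eqref{eq:D}, this bounds $|D_I|$ as required. It also shows that $|w'-w|\le CL^{-1}\sum_ae_a$. In \eqref{eq:Z} we use
\[
|w|+|w'|\le C\sigma_I,\qquad|\pi x_{J_a}-\pi\bar x_I|\le C\sigma_I(1+o_I),\qquad\kappa|Z_a|/\sigma_I\le e_a/\sqrt L\le\kappa e_a .
\]
This gives $\kappa|Z_I|/\sigma_I\le C\kappa(1+o_I)L^{-1}\sum_ae_a$ and completes the proof.
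\end{proof}

\subsection{Iteration}
For an index $k$, let $\{k\}=I_0(k)\subset\dots\subset I_m(k)$ be the blocks containing it. For $x=S^\tau$, the \emph{steps of a block} $I$ are the increments $x_{l-1}^{-1}x_l$ with $l-1,l\in I$.

\begin{lemma}\label{lem:osc}
For every $b>0$ there is $C_b$ such that $\E\prod_{j=1}^m(1+o_{I_j(k)})^b\le C_b^m$ for all $k$.
\end{lemma}

\begin{proof}
Removing the steps of $I_{j-1}(k)$ from $I_j(k)$ leaves two pieces of the walk. Let $o_j'$ be the sum of their diameters, divided by $L^{j/2}$. The variables $o_j'$ are independent, and $o_{I_j(k)}\le L^{-1/2}o_{I_{j-1}(k)}+o_j'$. Hence $\sum_jo_{I_j(k)}^{1/3}\le C\sum_j(o'_j)^{1/3}$. Now use $1+t\le\exp(3t^{1/3})$ and Lemma \ref{lem:walk}.
\end{proof}

\begin{lemma}\label{lem:contract}
One can choose $s$ and $q$ so that the following holds for all $m\ge0$. We have $|W|\le\sqrt n/4$, and there is an invariant Borel function $\Lambda\ge0$ on $G^n$ with $\E\Lambda^r\le C2^{-mr}$ and
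\begin{equation}\label{eq:contract}
|F(y)-F(x)|\le\Lambda(x)\,\mathsf d(x,y)\qquad\text{whenever}\quad\max_k\dcc(x_k,y_k)\le n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$ take $\Lambda=1$. Let $m\ge1$.

\emph{Step 1: definition of $\Lambda$.} Under the hypothesis of \eqref{eq:contract}, we have $e_{\{k\}}\le C_1\dcc(x_k,y_k)$. By \eqref{eq:step}, $e_I\le C_0(1+o_I)L^{-1}\sum_ae_{J_a}$ for some $C_0\ge1$. Put
\[
\Xi=\max_k\prod_{j=1}^mC_0\bigl(1+o_{I_j(k)}\bigr).
\]
Then every $e_I$ is at most $\Xi$ times the average of $e_{\{k\}}$ over $k\in I$. If $\Xi\le n$, it follows that $e_I\le C_1/n\le C_1\kappa$ for every block. In that case the bracket in \eqref{eq:step}, for $I=I_j(k)$ and $J_a=I_{j-1}(k)$, is at most
\[
\Lambda_j(k)=|\Id+A_a|+C_2\kappa\bigl(1+o_{I_j(k)}\bigr).
\]
Iterating \eqref{eq:step} and using H\"older's inequality proves \eqref{eq:contract} with
\[
\Lambda=C_1\Bigl(\frac1n\sum_k\prod_{j=1}^m\Lambda_j(k)^r\Bigr)^{1/r}+C_1\,\Xi\,\mathbf 1_{\Xi>n}.
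\]
By Lemma \ref{lem:osc} and a union bound, $\E[\Xi^r\mathbf 1_{\Xi>n}]\le n^{-2}\E\,\Xi^{r+2}\le(C/L)^m$. This is at most $2^{-mr}$ once $q$ is large.

\emph{Step 2: separating the levels.} Fix $I=I_j(k)$ and $J=J_a=I_{j-1}(k)$. Let $k_-$ and $k_+$ be the first and last indices of $J$. Call $a$ \emph{interior} if $\ell_s<a\le L-\ell_s$. For interior $a$, put
\[
g_i^-=x_{k_--\ell_i|J|}^{-1}\,x_{k_-},\qquad g_i^+=x_{k_+}^{-1}\,x_{k_++\ell_i|J|},
\]
and
\[
A'=\frac1s\sum_{i=1}^s\Bigl(\nabla\phi(\delta_{1/\rho_i}g_i^-)-\hat\nabla\phi(\delta_{1/\rho_i}g_i^+)\Bigr),\qquad
o^*=\frac1s\sum_{i=1}^s\bigl(o_{J_{a-\ell_i}}+o_{J_{a+\ell_i}}\bigr).
\]
By \eqref{eq:location} and \eqref{eq:twosided}, $|A_a-A'|\le Cq^{-1/2}(1+o_J+o^*)$. Define
\[
U_j(k)=|\Id+A'|+\kappa(1+o^*)
\]
if $a$ is interior, and $U_j(k)=1$ otherwise. In both cases,
\begin{equation}\label{eq:LambdaU}
\Lambda_j(k)\le C\,U_j(k)\bigl(1+o_{I_{j-1}(k)}\bigr)\bigl(1+o_{I_j(k)}\bigr).
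\end{equation}
The variable $U_j(k)$ depends only on steps of $I$ that are not steps of $J$. So $U_1(k),\dots,U_m(k)$ are independent. The law of $U_j(k)$ depends on $k$ only through the position $a$, which is a digit of $k$ in base $L$.

\emph{Step 3: choice of parameters.} Let $a$ be interior. For $i\ge2$, delete from $g_i^\pm$ the $\ell_{i-1}|J|$ steps nearest to $J$. By \eqref{eq:twosided} and Lemma \ref{lem:walk}, this changes $A'$ by $O(q^{-1/2})$ in $L^{2r}$. After the deletion, the $2s$ bounded terms in $A'$ are independent. As $q\to\infty$, the argument of each term converges in law to $\bB_1$, uniformly in $j$ and $\tau$. By Lemma \ref{lem:phi}, the mean of the modified matrix tends to $-\Id$. Its fluctuation in $L^{2r}$ is at most $Cs^{-1/2}$. Thus
\[
\|U_j(k)\|_{L^{2r}}\le Cs^{-1/2}+o(1)\qquad(q\to\infty).
\]
The proportion of non-interior positions is $2/q$. Given $\eps_0>0$, we can therefore choose first $s$ and then $q$ so that the average of $\E U_j(k)^{2r}$ over the $L$ positions is at most $\eps_0^2$, for every $j$.

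The digits of a uniformly chosen $k$ are independent. Hence $n^{-1}\sum_k\E\prod_jU_j(k)^{2r}\le\eps_0^{2m}$. By \eqref{eq:LambdaU}, the Cauchy--Schwarz inequality and Lemma \ref{lem:osc},
\[
\frac1n\sum_k\E\prod_{j=1}^m\Lambda_j(k)^r\le(C_3\,\eps_0)^m,
\]
with $C_3$ independent of $s$ and $q$. Take $\eps_0=2^{-r}/C_3$. The bound on $W$ follows from \eqref{eq:F} for large $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Write $\mathsf d=\mathsf d(x,y)$. By \eqref{eq:F}, we always have
\begin{equation}\label{eq:crude}
|F(y)-F(x)|\le\mathsf d+\sqrt n\le2\sqrt n+\mathsf d^p .
\end{equation}
If the hypothesis of \eqref{eq:contract} fails, then $\mathsf d\ge n^{-3}$, and so $\mathsf d+\sqrt n\le2n^{4p}\mathsf d^p$. If it holds, we apply Young's inequality to $\Lambda\mathsf d$. In either case,
\[
|F(y)-F(x)|\le\eta2^{-m}\bigl(2^m\Lambda(x)\bigr)^r+\bigl(\eta2^{-m}+2n^{4p}\eta^p\bigr)(\mathsf d/\eta)^p .
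\]
Choose the largest $m\ge0$ with $n=L^m\le\eta^{-1/(8r)}$, and put $\theta=\log2/(8r\log L)$. Then $2^{-m}\le2\eta^\theta$ and $n^{4p}\eta^p\le\eta^{1+(p-1)/2}\le\eta^{1+\theta}$. This proves \eqref{eq:block} with $\eta2^{-m}(2^m\Lambda)^r$ in place of $\Gamma$, and that function has mean at most $C\eta^{1+\theta}$. Since $\eta^{1+\theta-p}\ge1$, \eqref{eq:crude} allows us to take for $\Gamma$ its minimum with $2\sqrt n$.
\end{proof}

\section{Talagrand for Brownian motion on Carnot groups -- Failure via rigidity}\label{sec:rigid}

We now apply Proposition \ref{prop:block} on many short time intervals. On a typical path the correctors average out, while the improved bound on differences remains.

\begin{theorem}\label{thm:rigid}
For each $p\in(1,\infty)$ there are $\theta_p\in(0,1)$ and a Borel function $K\colon C([0,1],\G)\to[1,\infty]$, with $\E K(\bB)^b<\infty$ for all $b$, such that for all $\theta\in[0,\theta_p]$ and all paths $\omega,\bar\omega$,
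\begin{equation}\label{eq:rigid}
\sup_{t\le1}\Bigl|\int_0^t(\pi\bar\omega_s-\pi\omega_s)\,ds\Bigr|\le\bigl(K(\omega)+K(\bar\omega)\bigr)\,d_{L^p}(\omega,\bar\omega)^{1+\theta}.
\end{equation}
\end{theorem}

\begin{proof}
The left-hand side is at most $d_{L^p}(\omega,\bar\omega)$. So it suffices to treat $\theta=\theta_p$ and $0<d_{L^p}(\omega,\bar\omega)\le1$. Let $\vartheta$ be the exponent of Proposition \ref{prop:block} for the walk $(\bB_k)$.

For $h\in\{2^{-l}:l\ge0\}$ put $\tau=h^{3/2}$ and $\eta=h^{1/4}$, so that $\eta\sqrt\tau=h$. Take the corresponding $n$, $W$ and $\Gamma$, and subtract from $W$ its mean. We have $n\tau\le h^{5/4}$. Let $M=\lfloor1/(n\tau)\rfloor$. For $0\le i<M$ and $u\in[0,1)$ define
\begin{gather*}
x^{i,u}(\omega)=\bigl(\delta_{\tau^{-1/2}}\,\omega_{(in+k+u)\tau}\bigr)_{0\le k<n},\\
W_i(\omega)=\int_0^1W(x^{i,u}(\omega))\,du,\qquad\Gamma_i(\omega)=\int_0^1\Gamma(x^{i,u}(\omega))\,du,
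\end{gather*}
and
\[
R_h=n\tau^{3/2}\Bigl(\max_{M'\le M}\Bigl|\sum_{i<M'}W_i\Bigr|+\sum_{i<M}\Gamma_i\Bigr).
\]
By invariance and Brownian scaling, the pairs $(W_i,\Gamma_i)$ are i.i.d.\ under $\bmu$. They are bounded by $C\sqrt n$, with $\E W_i=0$ and $\E\Gamma_i\le C\eta^{1+\vartheta}$. Burkholder's inequality gives, for each $b\ge2$,
\begin{equation}\label{eq:Rh}
\|R_h\|_{L^b(\bmu)}\le C_b\,n\tau^{3/2}\bigl(\sqrt{nM}+M\eta^{1+\vartheta}\bigr)\le C_b\bigl(n\tau+h^{1+\vartheta/4}\bigr)\le2C_b\,h^{1+\vartheta/4}.
\end{equation}

Choose $h$ with $h/2<d_{L^p}(\omega,\bar\omega)\le h$. Apply \eqref{eq:block} to $x^{i,u}(\omega)$ and $x^{i,u}(\bar\omega)$, integrate in $u$, and multiply by $n\tau^{3/2}$. With $P_i=[in\tau,(i+1)n\tau]$, the result is
\begin{multline*}
\Bigl|\int_{P_i}(\pi\bar\omega_s-\pi\omega_s)\,ds+n\tau^{3/2}\bigl(W_i(\bar\omega)-W_i(\omega)\bigr)\Bigr|\\
\le n\tau^{3/2}\Gamma_i(\omega)+Ch^{1+\vartheta/4-p}\int_{P_i}\dcc(\omega_s,\bar\omega_s)^p\,ds .
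\end{multline*}
Sum over the intervals $P_i\subset[0,t]$. The rest of $[0,t]$ has length at most $n\tau$, so by H\"older's inequality it contributes at most $(n\tau)^{1/r}h\le h^{1+\vartheta}$. Thus the left-hand side of \eqref{eq:rigid} is at most $R_h(\omega)+R_h(\bar\omega)+Ch^{1+\vartheta/4}$. The theorem follows with
\[
\theta_p=\vartheta/5,\qquad K=C+C\sum_hh^{-1-\theta_p}R_h .
\]
By \eqref{eq:Rh}, the series converges in every $L^b(\bmu)$.
\end{proof}

\begin{theorem}\label{thm:exponent}
For $p\in(1,2]$ we have $\gamma_p(d_\infty)\le\gamma_p(d_{L^p})<1/2$. Moreover, $\gamma_p(d_\infty)=1/(2p)$ for $1\le p\le p_0:=1+\theta_2$.
\end{theorem}

\begin{proof}
By \eqref{eq:shift} and the Cauchy--Schwarz inequality, each moment of $K$ under $\bnu_\eps$ is bounded uniformly in $\eps\le1$. Let $(X,Y)$ be any coupling of $\bmu$ and $\bnu_\eps$, and let $0<\theta<\min(\theta_p,p-1)$. By Theorem \ref{thm:rigid} and H\"older's inequality,
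\[
\frac\eps2=\Bigl|\E\int_0^1(\pi Y_s-\pi X_s)\,ds\Bigr|\le C\bigl(\E\,d_{L^p}(X,Y)^p\bigr)^{(1+\theta)/p}.
\]
Hence $\T_{d_{L^p},p}(\bmu,\bnu_\eps)\ge c\,\eps^{1/(1+\theta)}$. Since $H(\bnu_\eps\|\bmu)=\eps^2/2$, we get $\gamma_p(d_{L^p})\le1/(2+2\theta)$.

For $1<p\le p_0$, use Theorem \ref{thm:rigid} for $d_{L^2}\le d_\infty$ instead. The same argument now allows every $\theta<p-1$, and gives $\gamma_p(d_\infty)\le1/(2p)$. The reverse inequality and the case $p=1$ are in Section \ref{sec:prelim}.
\end{proof}

As $\Tc_p$ implies $\Tc_2$ for $p>2$, this proves Theorem \ref{thm:A}(i) and (ii).

\begin{corollary}\label{cor:poincare}
Let $c_n$ be the least constant such that
\[
\Var f(\bB_{t_1},\dots,\bB_{t_n})\le c_n\,\E\Bigl(\sum_{k=1}^n|\nabla_kf|(\bB_{t_1},\dots,\bB_{t_n})\Bigr)^2
\]
for all smooth square-integrable $f$ and all $t_k\in[0,1]$, where $\nabla_k$ is the horizontal gradient in the $k$th variable. Then $c_n\ge c\,n^a$ for some $a,c>0$.
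\end{corollary}

In the abelian case, $c_n=1$ for all $n$.

\begin{proof}
Since $c_n$ is non-decreasing, it suffices to take $n=L^m$ with $m\ge1$. Apply Lemma \ref{lem:contract} with $p=2$, and let $f(x)=n^{-1/2}\langle v,F(\delta_{\sqrt n}x)\rangle$ at the times $0,1/n,\dots,(n-1)/n$. The linear part of $f$ has standard deviation at least $1/2$, and the corrector is bounded by $1/4$. So $\Var f\ge1/16$. Moving all the coordinates horizontally at unit speed in \eqref{eq:contract} gives $\sum_k|\nabla_kf|(x)\le\Lambda(\delta_{\sqrt n}x)$. Hence $c_n\ge c\,4^m$.
\end{proof}

\section{Talagrand for Brownian rough paths -- The optimal exponent}\label{sec:free}

\subsection{Free groups of step at least three}
In this subsection $\G=\mathbb F^{d,N}$ is the free nilpotent group of step $N\ge3$ on $d\ge2$ generators. We show that a rough line integral responds to a perturbation of size $h$ only at order $h^{N-1}$, up to an arbitrarily small loss and a term at the endpoint. We then make the endpoint term negligible by supporting the integrand in a small ball of a much larger group.

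Fix $\beta\in(1/3,1/2)$ and $M>N$. Let $\U=\mathbb F^{d,M}$, with homogeneous dimension $Q$. By Witt's formula, $Q/M\to\infty$ as $M\to\infty$. The \emph{size} of a rough path means its homogeneous $1/\beta$-variation norm, which is subadditive under concatenation. A $\G$-valued path $\omega$ of finite size has a Lyons lift $U^\omega$ to $\U$, started at $e$, of comparable size \cite[Theorem 9.5]{FV10}.

Choose $\psi\in C_c^\infty(\U)$, supported in the unit ball, with $V_2^M\psi(e)\neq0$. For $\rho\in(0,1]$ put $\psi_\rho=\rho^{-1}\psi\circ\delta_{1/\rho}$. Define the rough integrals
\[
I_\rho(g,\omega)=\int\psi_\rho(gU^\omega_t)\,d\omega^1_t,\qquad f_\rho(\omega)=\arctan I_\rho(e,\omega),
\]
where $\omega^1$ is the first horizontal coordinate.

\begin{lemma}\label{lem:hybrid}
Let $0<s\le2\beta(N+1)-2$. For $\beta$-H\"older paths $\omega,\bar\omega$ on $[0,1]$ started at $e$, put $R=1+\|\omega\|_\beta+\|\bar\omega\|_\beta$. Then, with $C$ independent of $\rho$,
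\[
|f_\rho(\bar\omega)-f_\rho(\omega)|\le CR^C\rho^{-M-3}\,d_\infty(\omega,\bar\omega)^s+4\cdot\mathbf 1_{\{\|U_1^\omega\|\le2\rho\}} .
\]
\end{lemma}

\begin{proof}
We use two standard estimates. First, let $a$ and $b$ be rough paths of size at most $\varrho\le\rho$ with the same total increment in $\G$. Then
\begin{equation}\label{eq:euler}
|I_\rho(g,a)-I_\rho(g,b)|\le C(\varrho/\rho)^{N+1}\qquad\text{for all }g\in\U .
\end{equation}
Indeed, by scaling we may take $\rho=1$, and then only $g$ in a fixed compact set matter. The integral is one coordinate of the solution of the differential equation on $\U\times\R$ with vector fields
\begin{equation}\label{eq:fields}
V_1+\psi\,\partial_w,\quad V_2,\ \dots,\ V_d .
\end{equation}
The step-$N$ Euler approximation of this solution depends only on the increment in $\G$, and its error is $O(\varrho^{N+1})$ \cite[Corollary 10.15]{FV10}. This gives \eqref{eq:euler}. Also, the endpoints of $U^a$ and $U^b$ differ by a left factor $\exp\lambda$ of norm $O(\varrho)$, where $\lambda$ has no component of degree at most $N$. Hence $|\lambda|\le C\varrho^{N+1}$.

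Second, if $a$ has size at most $R$, then for all $g\in\U$ and all $\lambda$ in its Lie algebra,
\begin{equation}\label{eq:stab}
|I_\rho(\exp(\lambda)g,a)-I_\rho(g,a)|\le C|\lambda|\,\rho^{-M-3}R^3 .
\end{equation}
The difference is the integral of $\psi_\rho(\exp(\lambda)\,\cdot)-\psi_\rho$. This function and its left-invariant horizontal derivatives of order at most two are bounded by $C|\lambda|\rho^{-M-3}$. So \eqref{eq:stab} follows from the sewing lemma \cite[Chapter 4]{FH20}.

Let $h=d_\infty(\omega,\bar\omega)>0$ and $\varrho=2Rh^{2\beta}$. Since $|f_\rho|\le2$, it suffices to treat $s=2\beta(N+1)-2$. If $\varrho>\rho$, the claim follows from $1\le(\varrho/\rho)^{s/(2\beta)}$. Assume that $\varrho\le\rho$, so that $h\le\rho\le1$.

Let $m=\lceil h^{-2}\rceil$ and $t_k=k/m$. Let $c_k$ be a geodesic in $\G$ from $\omega_{t_k}$ to $\bar\omega_{t_k}$. Consider the concatenations
\[
\omega^{(k)}=\omega|_{[0,t_k]}*c_k*\bar\omega|_{[t_k,1]},\qquad0\le k\le m .
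\]
To pass from $\omega^{(k)}$ to $\omega^{(k+1)}$, one replaces $c_k*\bar\omega|_{[t_k,t_{k+1}]}$ by $\omega|_{[t_k,t_{k+1}]}*c_{k+1}$. These two pieces have the same increment in $\G$ and size at most $\varrho$. Their contributions to the integral are compared by \eqref{eq:euler}. The lifts of the remaining piece $\bar\omega|_{[t_{k+1},1]}$ differ by a left factor $\exp(\operatorname{Ad}_g\lambda)$, where $g=U^\omega_{t_k}$ and $|\operatorname{Ad}_g\lambda|\le CR^M\varrho^{N+1}$. We compare them by \eqref{eq:stab}. Summing over $k$ gives
\[
|I_\rho(e,\omega^{(0)})-I_\rho(e,\omega^{(m)})|\le CR^C\rho^{-M-3}\,m\,\varrho^{N+1}\le CR^C\rho^{-M-3}h^s .
\]
Now $\omega^{(0)}=\bar\omega$ and $\omega^{(m)}=\omega*c_m$. The geodesic $c_m$ has length at most $\rho$. If $\|U^\omega_1\|>2\rho$, its lift avoids the support of $\psi_\rho$ and contributes nothing.
\end{proof}

\begin{lemma}\label{lem:nondeg}
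We have $\liminf_{\rho\to0}\Var f_\rho(\bB)>0$.
\end{lemma}

\begin{proof}
Let $U$ be Brownian motion on $\U$, and put
\[
J_T=\int_0^T\psi(U_t)\circ dB^1_t=\int_0^T\psi(U_t)\,dB_t^1+\frac12\int_0^TV_1\psi(U_t)\,dt .
\]
By scaling, $I_\rho(e,\bB)$ has the law of $J_{\rho^{-2}}$. Since $U_1$ has a bounded density, $\Pp(\|U_t\|\le1)\le Ct^{-Q/2}$, which is integrable at infinity. Hence $J_T$ converges in $L^1$ to a limit $J_\infty$. It suffices to show that $J_\infty$ is not constant.

Suppose it were. Conditioning on the path up to time $1$ and using the Markov property, we would find that $J_1$ is a function of $U_1$. However, $(U,J)$ is driven by the fields \eqref{eq:fields}, and $\ad_{V_2}^M(V_1+\psi\,\partial_w)=(V_2^M\psi)\,\partial_w$. So H\"ormander's condition holds at the starting point. By \cite[Section 2.3]{Nu06}, applied after cutting off the fields outside large balls, $(U_1,J_1)$ has a density. This is a contradiction.
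\end{proof}

\begin{theorem}\label{thm:free}
If $\G$ is free of step $N\ge3$, then $\gamma_p(d_\infty)=1/(2p)$ for all $p\in[1,2]$.
\end{theorem}

\begin{proof}
Fix $0<s<p$. Since $p\le N-1$, we can choose $\beta<1/2$ with $s\le2\beta(N+1)-2$. For $\eps\le1$ define
\[
d\bnu=\Bigl(1+\frac\eps4\bigl(f_\rho-\E f_\rho(\bB)\bigr)\Bigr)d\bmu .
\]
The density lies in $[0,2]$, and $H(\bnu\|\bmu)\le\eps^2$. For small $\rho$, Lemma \ref{lem:nondeg} gives $\int f_\rho\,d(\bnu-\bmu)\ge c\eps$. Integrate Lemma \ref{lem:hybrid} against a coupling of $\bmu$ and $\bnu$. The moments of $R$ are bounded independently of the coupling, and $\Pp(\|U_1\|\le2\rho)\le C\rho^Q$. By H\"older's inequality,
\[
c\,\eps\le C\rho^{-M-3}\,\T_{d_\infty,p}(\bmu,\bnu)^s+C\rho^Q .
\]
Choose $\rho$ so that the last term equals $c\eps/2$. Then $\T_{d_\infty,p}(\bmu,\bnu)^s\ge c'\eps^{1+(M+3)/Q}$ for small $\eps$. Hence
\[
\gamma_p(d_\infty)\le\frac{1+(M+3)/Q}{2s}.
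\]
Let $M\to\infty$ and $s\uparrow p$.
\end{proof}

\subsection{The H\"older distance}
The distance $d_\beta$ compares increments over all intervals. This makes the obstruction visible at a single scale.

\begin{proposition}\label{prop:holder}
On every non-abelian Carnot group, $\gamma_p(d_\beta)=1/(2p)$ for $p\in[1,2]$ and $\beta\in(0,1/2)$.
\end{proposition}

\begin{proof}
Work in $G$. Let $h=d_\beta(\omega,\bar\omega)$ and $\omega_t^{-1}\bar\omega_t=(D_t,Z_t)$. The vertical part of $\omega_{s,t}^{-1}\bar\omega_{s,t}$ is
\[
Z_t-Z_s-\tfrac12[D_s,D_t]+[\pi\omega_{s,t},D_s].
\]
By \eqref{eq:gauge}, it follows that $|[\pi\omega_{s,t},D_s]|\le Ch^2$. Take $s=1/2$. Non-degeneracy gives $|D_{1/2}|\le K_0(\omega)h^2$, where
\[
K_0(\omega)=C\Bigl(\inf_{|u|=1}\ \sup_{1/2\le t\le1}|\langle\pi\omega_{1/2,t},u\rangle|\Bigr)^{-1}.
\]
The Brownian small ball estimate in \cite[Chapter 6]{FH20} shows that $K_0(\bB)$ has all moments. Since also $|D_{1/2}|\le h$, we have $|D_{1/2}|\le(1+K_0)h^a$ for all $a\in[1,2]$. Integrating against a coupling of $\bmu$ and $\bnu_\eps$ gives $\eps\le C\,\T_{d_\beta,p}(\bmu,\bnu_\eps)^a$ for $1\le a<p$. Let $a\uparrow p$ and use Section \ref{sec:prelim}.
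\end{proof}

\section{Random walks on Carnot groups -- Failure of strong approximation}\label{sec:kmt}

A non-zero third cumulant forces a discrepancy of order one between time averages of a walk and of a Brownian motion. In Euclidean space this is compatible with a logarithmic uniform distance. On $G$, Proposition \ref{prop:block} shows that a small uniform distance would make the discrepancy tend to zero. The next result, applied to the image of the walk in $G$, gives Theorem \ref{thm:C}.

\begin{theorem}\label{thm:kmt}
Let $S$ be an admissible walk with $\kappa_3:=\E\langle v,\xi_1\rangle^3\neq0$ for some unit vector $v$. There is $a>0$ such that, under every coupling of $S$ with $\bB$, almost surely $\max_{k\le N}\dcc(S_k,\bB_k)\ge N^a$ for all large $N$.
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:block} with $p=2$ for the two walks $S$ and $(\bB_k)$. For large $h\in\{2^l:l\ge1\}$ put
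\[
\tau=\lceil h^{2+4/\theta}\rceil,\qquad\eta=h/\sqrt\tau,\qquad\text{so that}\quad\sqrt\tau\,\eta^{1+\theta}\le1/h .
\]
Take the corresponding $n$, $W$ and $\Gamma$. Set $b=\lceil n\eta^{-2-2\theta}\rceil$ and $T=2bn\tau$. Then $T$ is bounded by a fixed power of $h$.

\emph{Step 1: a statistic that separates the laws.} Define
\[
Y(S)=\frac1{bn\sqrt T}\Bigl\langle v,\sum_{k=bn}^{2bn-1}\pi S_{\tau k}-\sum_{k=0}^{bn-1}\pi S_{\tau k}\Bigr\rangle=\frac1{\sqrt T}\sum_{j=1}^Tc_j\langle v,\xi_j\rangle .
\]
Here $c_j=\min(k,2bn-k)/(bn)$ for $\tau(k-1)<j\le\tau k$. Thus $0\le c_j\le1$, and $c_j\ge1/2$ for at least half of the indices. The cumulant expansion gives
\[
\log\E e^{iY(S)}=-\frac1{2T}\sum_jc_j^2-\frac{i\kappa_3}{6T^{3/2}}\sum_jc_j^3+O(1/T).
\]
So $|\E\sin Y(S)|\ge c_0T^{-1/2}$ for large $T$, with $c_0>0$. By symmetry, $\E\sin Y(\bB)=0$.

\emph{Step 2: comparison on one window.} Split $S_0^\tau,\dots,S^\tau_{2bn-1}$ into $2b$ consecutive groups of $n$ points. Let $W_j$ and $\Gamma_j$ be the values of $W$ and $\Gamma$ on the $j$th group, and put
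\[
R(S)=\frac{\sqrt\tau}b\Bigl(\Bigl|\sum_{j>b}W_j-\sum_{j\le b}W_j\Bigr|+\sum_j\Gamma_j\Bigr).
\]
The pairs $(W_j,\Gamma_j)$ are i.i.d., so the means of the $W_j$ cancel. Therefore
\[
\E R(S)\le C\sqrt\tau\bigl(\sqrt{n/b}+\eta^{1+\theta}\bigr)\le C/h,
\]
and the same bound holds for $R(\bB)$. If $\dcc(S_k,\bB_k)\le h$ for all $k\le T$, then the rescaled walks are within distance $\eta$. Summing \eqref{eq:block} over the groups, with signs, gives
\begin{equation}\label{eq:window}
\sqrt T\,|Y(S)-Y(\bB)|\le R(S)+R(\bB)+C/h .
\end{equation}

\emph{Step 3: many windows.} Repeat the construction on $Th$ consecutive windows of length $T$. The functions $Y$ and $R$ are invariant, so for each of the two walks their values on these windows are i.i.d. By the inequalities of Chebyshev and Markov, the following hold for both walks outside an event of probability $Ch^{-1/2}$:
\begin{enumerate}[label=(\roman*)]
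\item the average of $\sin Y$ over the windows is within $c_0T^{-1/2}/4$ of its mean;
\item the average of $R$ is at most $h^{-1/2}$.
\end{enumerate}
These bounds use only the marginal laws. For large $h$, they are incompatible with \eqref{eq:window} holding on every window. Hence
\[
\Pp\Bigl(\max_{k\le T^2h}\dcc(S_k,\bB_k)\le h\Bigr)\le Ch^{-1/2}.
\]
Choose $A$ with $T^2h\le h^A$. By the Borel--Cantelli lemma, almost surely $\max_{k\le2^{lA}}\dcc(S_k,\bB_k)>2^l$ for all large $l$. Any $a<1/A$ will do.
\end{proof}

For an example on a lattice in the Heisenberg group, let the two coordinates of $\xi_1$ be independent, with values $-1,0,2$ taken with probabilities $\frac13,\frac12,\frac16$.

\section{Discretised costs -- Failure of convergence}\label{sec:disc}

Let $\G$ have step two, and let $t_k=k2^{-n}$. In \cite{FKLLR26} the costs
\[
C_n^2(\omega,\bar\omega)=2^n\sum_{k=1}^{2^n}\dcc\bigl(\omega_{t_{k-1},t_k},\bar\omega_{t_{k-1},t_k}\bigr)^2
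\]
are shown to $\Gamma$-converge to $C_{\mathcal H}$. The latter equals the Cameron--Martin norm of the shift if $\bar\omega$ is a shift of $\omega$, and is infinite otherwise. The last remark of \cite[Section 6.4]{FKLLR26} asks whether $\Gamma$-convergence of the transport problems persists when the marginals are prescribed and have bounded entropy. As noted there, this would imply convergence of the optimal values. The corrector of Lemma \ref{lem:phi} gives a negative answer.

\begin{proposition}\label{prop:disc}
For the measure $\bnu_1$ of \eqref{eq:shift},
\[
\liminf_{n\to\infty}\T_{C_n,2}(\bmu,\bnu_1)>1\ge\T_{C_{\mathcal H},2}(\bmu,\bnu_1).
\]
\end{proposition}

\begin{proof}
The second inequality follows from the coupling by the shift $t\mapsto tv$. For the first, work in $G$. Let $\eps=2^{-n/2}$, let $\lambda_\eps$ be the time-one marginal of $\bnu_\eps$, and put $w_\eps=\T_{\dcc,2}(\lambda_0,\lambda_\eps)$. After dilation by $1/\eps$, each dyadic increment has law $\lambda_0$ under $\bmu$ and law $\lambda_\eps$ under $\bnu_1$. Hence $\T_{C_n,2}(\bmu,\bnu_1)\ge w_\eps/\eps$.

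Let $\varphi(x,z)=\chi(x,z)\langle[x,v],z\rangle$, where $\chi$ is a smooth cut-off that is even in $z$. Without the cut-off, $\nabla\varphi\,v=\frac12|[x,v]|^2$. So we can choose $\chi$ with $\E[\nabla\varphi(\bB_1)v]>0$. For small $t>0$, the function $f=\langle v,\pi\,\cdot\rangle-t\varphi$ then has $\|\nabla f\|_{L^2(\lambda_0)}<1$.

Reversing the order of the Brownian increments shows that $\lambda_0$ is symmetric under $z\mapsto-z$. So is $\lambda_\eps$, by \eqref{eq:shift}. Thus $\varphi$ has mean zero under both measures, and $\int f\,d(\lambda_\eps-\lambda_0)=\eps$. The second horizontal derivatives of $f$ are bounded, so
\[
|f(g')-f(g)|\le|\nabla f(g)|\,\dcc(g,g')+C\dcc(g,g')^2 .
\]
Integrating against an optimal coupling gives $\eps\le\|\nabla f\|_{L^2(\lambda_0)}\,w_\eps+Cw_\eps^2$. Therefore $\liminf_{\eps\to0}w_\eps/\eps\ge\|\nabla f\|_{L^2(\lambda_0)}^{-1}>1$.
\end{proof}

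\section{Beyond the present exponents}\label{sec:outlook}

We have not determined $\gamma_2(d_\infty)$ in step two. Our results place it in $[1/4,1/2)$. The exponent $N-1$ behind Lemma \ref{lem:hybrid} equals one when $N=2$, which is why that case needs the iteration of Section \ref{sec:coarse}. The exponents produced by the iteration are positive, but we have made no attempt to optimise them. Finally, Theorem \ref{thm:kmt} uses a third cumulant. It does not decide whether the simple symmetric walk on the discrete Heisenberg group admits a logarithmic strong approximation.

\begin{thebibliography}{FKLLR26}

\bibitem[AV25]{AV25} S.~Armstrong and V.~Vicol, Anomalous diffusion by fractal homogenization, \emph{Ann. PDE} 11 (2025).

\bibitem[BF15]{BF15} F.~Baudoin and Q.~Feng, Log-Sobolev inequalities on the horizontal path space of a totally geodesic foliation, arXiv:1503.08180.

\bibitem[BY26]{BY26} F.~Baudoin and G.~Yang, Li--Yau inequalities on Dirichlet spaces, arXiv:2612.09973.

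\bibitem[BV05]{BV05} F.~Bolley and C.~Villani, Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities, \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005), 331--352.

\bibitem[BJ20]{BJ20} M.~Bonnefont and N.~Juillet, Couplings in $L^p$ distance of two Brownian motions and their L\'evy area, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020); arXiv:1801.04109.

\bibitem[BFH09]{BFH09} E.~Breuillard, P.~Friz and M.~Huesmann, From random walks to rough paths, \emph{Proc. Amer. Math. Soc.} 137 (2009), 3487--3496.

\bibitem[CGT21]{CGT21} L.-J.~Cheng, E.~Grong and A.~Thalmaier, Functional inequalities on path space of sub-Riemannian manifolds and applications, \emph{Nonlinear Anal.} 210 (2021); arXiv:1912.03575.

\bibitem[CR78]{CR78} P.~Cr\'epel and A.~Raugi, Th\'eor\`eme central limite sur les groupes nilpotents, \emph{Ann. Inst. H. Poincar\'e Sect. B} 14 (1978), 145--164.

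\bibitem[DGW04]{DGW04} H.~Djellout, A.~Guillin and L.~Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, \emph{Ann. Probab.} 32 (2004), 2702--2732.

\bibitem[DM05]{DM05} B.~K.~Driver and T.~Melcher, Hypoelliptic heat kernel inequalities on the Heisenberg group, \emph{J. Funct. Anal.} 221 (2005), 340--365.

\bibitem[Ei89]{Ei89} U.~Einmahl, Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case, \emph{J. Multivariate Anal.} 28 (1989), 20--68.

\bibitem[El10]{El10} N.~Eldredge, Gradient estimates for the subelliptic heat kernel on H-type groups, \emph{J. Funct. Anal.} 258 (2010), 504--533.

\bibitem[FWW08]{FWW08} S.~Fang, F.-Y.~Wang and B.~Wu, Transportation-cost inequality on path spaces with uniform distance, \emph{Stochastic Process. Appl.} 118 (2008), 2181--2197.

\bibitem[F\"U04]{FU04} D.~Feyel and A.~S.~\"Ust\"unel, Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space, \emph{Probab. Theory Related Fields} 128 (2004), 347--385.

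\bibitem[FH20]{FH20} P.~K.~Friz and M.~Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem[FKLLR26]{FKLLR26} P.~K.~Friz, H.~Kremp, V.~Laschos, M.~Liero and B.~A.~Robinson, Talagrand-type transport inequalities for path spaces over Carnot groups, arXiv:2602.06646.

\bibitem[FV10]{FV10} P.~K.~Friz and N.~B.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem[KMT76]{KMT76} J.~Koml\'os, P.~Major and G.~Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. II, \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976), 33--58.

\bibitem[Li06]{Li06} H.-Q.~Li, Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg, \emph{J. Funct. Anal.} 236 (2006), 369--394.

\bibitem[Nu06]{Nu06} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

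\bibitem[Ri17]{Ri17} S.~Riedel, Transportation-cost inequalities for diffusions driven by Gaussian processes, \emph{Electron. J. Probab.} 22 (2017).

\bibitem[Ta96]{Ta96} M.~Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem[Va93]{Va93} S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in \emph{Asymptotic Problems in Probability Theory}, Pitman Res. Notes Math. Ser. 283, 1993, 75--128.

\bibitem[Wa04]{Wa04} F.-Y.~Wang, Probability distance inequalities on Riemannian manifolds and path spaces, \emph{J. Funct. Anal.} 206 (2004), 167--190.

\bibitem[Za98]{Za98} A.~Yu.~Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, \emph{ESAIM Probab. Stat.} 2 (1998), 41--108.

\end{thebibliography}

\end{document}
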